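\documentclass[12pt,letterpaper]{article}
\usepackage{jheppub}

\newcommand\para{\paragraph{}}
\newcommand{\eqn}[1]{(\ref{#1})}
\newcommand{\A}{{\cal A}}
\newcommand{\F}{{\cal F}}
\newcommand{\Ord}{{\cal O}}
\newcommand{\vev}{\langle O_{\cal A}\rangle}

\title{\large Nonlinear momentum relaxation from the horizon entropy current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study charged holographic fluids whose translation invariance is broken by massless scalars. We show that, up to a total divergence, the force exerted by the scalars is fixed by the entropy current of the event horizon. This identity requires neither linearisation nor weak momentum relaxation. We use it to prove Blake's conjecture that the linearised Ward identity relaxes the heat current at every order in the derivative expansion, and we extend that statement to non-zero wavevector. We also obtain the complete nonlinear constitutive relations at next-to-leading order, for arbitrary slowly varying sources and in every boundary dimension $d\geq 3$, with all coefficients in closed form. As applications we derive an exact sum rule for the entropy transported by an electric pulse, and the momentum relaxation rate through fourth order in the source gradient for a flow of arbitrary velocity.}

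\begin{document}
\maketitle

\section{Introduction}

\para A metal at finite density has a finite conductivity only if it can lose momentum. When there are no quasiparticles, the natural way to describe this loss is to add a force to the equations of hydrodynamics. The simplest choice is a force proportional to the momentum density \cite{nernst}. Holography allows the force to be computed, and so tells us what this choice misses.

\para The standard setting is the model of Andrade and Withers \cite{andradewithers}, in which marginal operators $O_\A$ are given position dependent sources $\varphi_\A$. In an external electromagnetic field $\F_{\mu\nu}$ the currents obey
\begin{equation}
\partial_\mu J^\mu=0\,,\qquad \partial_\mu T^{\mu\nu}=\F^{\nu\mu}J_\mu+\vev\,\partial^\nu\varphi_\A
\label{ward}
\end{equation}
Blake \cite{blake} derived the constitutive relations of this model from the fluid/gravity correspondence \cite{hubeny}, for $d=4$ boundary dimensions and sources $\varphi_\A=kx_\A$. For slow uniform flows he found, at next-to-leading order in $k$,
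\begin{equation}
\partial_tT^{0x}+\partial_xP=-\frac{k^2}{4\pi T}\,Q^x-\lambda k^2r_0^2\,\partial_tv_x+\dots
\label{blakeward}
\end{equation}
Here $Q^x$ is the heat current, $r_0$ is the horizon radius, and we set $16\pi G_N=1$. The appearance of the heat current was unexplained, and Blake conjectured that it persists to all orders. The coefficient $\lambda$ was found only as a series in the charge. Terms quadratic in $u^\mu\partial_\mu\varphi_\A$ were dropped, so the resulting theory does not apply at finite fluid velocity.

\para The linear response of the $d=3$ model was found to the same order in \cite{richblaise}, and with a magnetic field in \cite{maghydro}. General effective theories have since been constructed and compared with these linear results \cite{burikham,beyonddrude}. Exact horizon formulae are available for stationary linear response \cite{thermo,stokes}, while the nonlinear regime has been explored numerically \cite{withers}. There is also a literature on fluids forced by a dilaton, which treats neutral fluids to second order in derivatives \cite{minwalla,ashok} and charged fluids in the non-relativistic limit \cite{cai}. The next-to-leading force, however, needs the terms in $\vev$ that are cubic in $\partial\varphi$.

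\para In this paper we obtain the force without any expansion. For the sources $\varphi_\A=kx_\A$ we show that
\begin{equation}
\partial_\mu\big(T^{\mu\A}-k\hat K^\mu_\A\big)=\F^{\A\mu}J_\mu-\frac{k^2}{4\pi}\,\hat s^{\A}\,,\qquad \partial_\mu\hat s^\mu\geq0
\label{main}
\end{equation}
where $\hat s^\mu$ is the entropy current defined by the area of the event horizon and $\hat K^\mu_\A$ is an explicit bulk integral. Both are local in the fluid variables at each order in derivatives. We draw three consequences.
\begin{itemize}
\item We prove Blake's conjecture, at all orders in the derivative expansion and for perturbations of arbitrary spatial dependence. The result is \eqn{allorders}.
\item We find the full nonlinear constitutive relations at next-to-leading order, \eqn{stress}--\eqn{vevconstit}. They hold for any $d\geq3$ and for inhomogeneous or time dependent sources. The coefficient $\lambda$ is given in closed form in \eqn{lambda}.
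\item We go beyond linear response, with an exact sum rule \eqn{sumrule} for electric pulses and the relaxation rate \eqn{rate} through $\Ord(k^4)$ at arbitrary velocity.
\end{itemize}

\para Two of our ingredients are well known. We integrate a conserved bulk current down to the horizon, as in the membrane paradigm \cite{iqballiu}, and we use the horizon entropy current of \cite{entropy}. That paper also pointed out the freedom in mapping the horizon to the boundary, which we will use the scalars to fix. A connection between drag and entropy flow has appeared before in the `no-drag frame' of a heavy impurity \cite{rajagopal,stephanov}.

\para Section~\ref{sec:horizon} introduces the model, derives \eqn{main} and gives the constitutive relations. Section~\ref{sec:relax} applies them to linear and nonlinear momentum relaxation, and Section~\ref{sec:discussion} is a short discussion. The bulk equations are solved in Appendix~\ref{app:bulk}, and Appendix~\ref{app:checks} contains two checks of the result.

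\section{The fluid/gravity correspondence at the horizon}
\label{sec:horizon}

\para We write $n=d-1\geq2$ for the number of spatial dimensions of the boundary. The bulk action, with any number of scalars, is\footnote{Our gauge field is twice that of \cite{blake}. The quantities $r_0$, $b$ and $Q$ below agree with the ones used there.}
\begin{equation}
S=\int \mathrm{d}^{d+1}x\sqrt{-g}\Big[R+d(d-1)-\frac14F^{MN}F_{MN}-\frac12g^{MN}\partial_M\phi_\A\partial_N\phi_\A\Big]
\label{action}
\end{equation}
With constant scalars it has the charged black brane solution
\begin{gather}
ds^2=-2u_\mu dx^\mu dr-r^2f\,u_\mu u_\nu dx^\mu dx^\nu+r^2P_{\mu\nu}dx^\mu dx^\nu\,,\qquad A=\frac{\rho\,u_\mu dx^\mu}{(n-1)r^{n-1}}\nonumber\\
f(r)=1-\frac{b}{r^{n+1}}+\frac{\rho^2}{2n(n-1)r^{2n}}
\label{brane}
\end{gather}
where $P_{\mu\nu}$ projects orthogonally to $u^\mu$. We denote the outer horizon by $r_0$ and define the dimensionless charge $Q$ by $b=r_0^d(1+Q^2)$. The thermodynamic quantities are
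\begin{gather}
\epsilon=nb\,,\qquad P=b\,,\qquad s=4\pi r_0^n\,,\qquad \mu=\frac{\rho}{(n-1)r_0^{n-1}}\nonumber\\
4\pi T=r_0\big[n+1-(n-1)Q^2\big]
\end{gather}
We assume $T>0$ throughout. It is useful to abbreviate
\begin{equation}
W=\epsilon+P=sT+\mu\rho\,,\qquad \eta=r_0^n\,,\qquad c=\frac{r_0^{n-1}}{n-1}\,,\qquad \sigma_Q=r_0^{n-2}\Big(\frac{sT}{W}\Big)^2
\end{equation}

\subsection*{The derivative expansion}

\para We let $u^\mu$, $b$, $\rho$ and the sources depend on $x^\mu=(t,x^i)$, and adopt the counting of \cite{blake,maghydro},
\begin{equation}
\partial_\mu\varphi_\A\sim\varepsilon\,,\qquad \partial_\mu u^\nu\sim\partial_\mu b\sim\partial_\mu\rho\sim\F_{\mu\nu}\sim\varepsilon^2
\end{equation}
Each further derivative costs $\varepsilon^2$, so that $\partial\partial\varphi_\A\sim\varepsilon^3$. By the symmetry $\phi_\A\to-\phi_\A$, the metric and gauge field contain only even orders and $\phi_\A-\varphi_\A$ only odd ones. We use the Landau frame, $T^{\mu\nu}u_\nu=-nb\,u^\mu$ and $J^\mu u_\mu=-\rho$. Our gauge is $g_{rr}=A_r=0$ and $g_{r\mu}\propto u_\mu$, with $r$ chosen so that the metric orthogonal to $u^\mu$ has determinant $r^{2n}$.

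\para The same radial differential operators appear at every order, so the construction can be iterated indefinitely \cite{hubeny,minwalla}. At each order the bulk fields and the position of the horizon \cite{entropy} are \emph{local}, meaning that they are polynomial in derivatives of the boundary data at the same $x^\mu$. Statements made `to all orders' refer to this formal series.

\para We write $D=u^\mu\partial_\mu$, $\nabla^\mu=P^{\mu\nu}\partial_\nu$, $\theta=\partial_\mu u^\mu$ and $E_\mu=\F_{\mu\nu}u^\nu$. The structures that occur at $\Ord(\varepsilon^2)$ are
\begin{align}
\sigma^{\mu\nu}&=\nabla^{(\mu}u^{\nu)}-\tfrac1n\theta P^{\mu\nu}\,, & V^\mu&=E^\mu-T\nabla^\mu(\mu/T)\,,\nonumber\\
Y&=D\varphi_\A D\varphi_\A\,, & X^\mu&=D\varphi_\A\nabla^\mu\varphi_\A\,,\\
\Phi&=\nabla_\mu\varphi_\A\nabla^\mu\varphi_\A\,, & \Phi^{\mu\nu}&=\nabla^\mu\varphi_\A\nabla^\nu\varphi_\A-\tfrac1n\Phi P^{\mu\nu}\nonumber
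\end{align}
The terms dropped in \cite{blake,maghydro} are those that contain $Y$.

\subsection*{An exact formula for the scalar expectation value}

\para For the moment we make no expansion. Consider any asymptotically AdS solution of \eqn{action} with a smooth future event horizon $r=r_H(x)$. We assume that the coordinates $(r,x^\mu)$ are regular from the horizon out to the boundary. The normal to the horizon,
\begin{equation}
\ell^M=g^{MN}\partial_N(r-r_H)
\end{equation}
is null. It is therefore tangent to the generators, and $\ell^r=\ell^\mu\partial_\mu r_H$. We define
\begin{equation}
s^\mu=4\pi\sqrt{-g}\,\ell^\mu\big|_{r=r_H}\,,\qquad \phi^H_\A(x)=\phi_\A(r_H(x),x)
\label{sdef}
\end{equation}
Since $\ell\cdot\partial_r=1$, contracting the bulk volume form with $\partial_r$ and $\ell$ gives the area form of the horizon. Hence $s^\mu$ is dual to the area form divided by $4G_N$. This is the entropy current of \cite{entropy}, and the area theorem gives $\partial_\mu s^\mu\geq0$.

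\para The counterterms depend on $\phi_\A$ only through its derivatives, so their variation is a total divergence. With $\gamma_{\mu\nu}$ the induced metric at $r=\Lambda$, we have
\begin{equation}
\vev=\lim_{\Lambda\to\infty}\big[-{\cal J}^r_\A+\partial_\mu C^\mu_\A\big]\,,\qquad C^\mu_\A=-\frac{\sqrt{-\gamma}\,\gamma^{\mu\nu}\partial_\nu\phi_\A}{n-1}+\dots
\label{dictionary}
\end{equation}
where ${\cal J}^M_\A=\sqrt{-g}\,g^{MN}\partial_N\phi_\A$ and the dots contain three or more derivatives. The wave equation is $\partial_M{\cal J}^M_\A=0$. Integrating it over $r$ at fixed $x^\mu$ gives
\begin{equation}
\partial_\mu\int_{r_H}^\Lambda\mathrm{d}r\,{\cal J}^\mu_\A=-{\cal J}^r_\A\big|_\Lambda+\big({\cal J}^r_\A-{\cal J}^\mu_\A\partial_\mu r_H\big)\big|_{r_H}
\end{equation}
The horizon term equals $\sqrt{-g}\,\ell^M\partial_M\phi_\A$. Because $\ell$ is tangent to the horizon, this is $s^\mu\partial_\mu\phi^H_\A/4\pi$. We conclude that
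\begin{equation}
\vev=-\frac{1}{4\pi}s^\mu\partial_\mu\phi^H_\A+\partial_\mu K^\mu_\A\,,\qquad K^\mu_\A=\mathrm{f.p.}\Big[\int_{r_H}^\Lambda\mathrm{d}r\,{\cal J}^\mu_\A+C^\mu_\A\Big]
\label{gauss}
\end{equation}
Here f.p.\ denotes the constant term of the large $\Lambda$ expansion in powers and logarithms. Taking this term commutes with $\partial_\mu$.

\subsection*{The exact Ward identity}

\para Equation \eqn{gauss} involves the horizon values of the scalars, whereas we want the sources. We can trade one for the other by changing the way horizon points are identified with boundary points. Let us send the horizon point $x^\mu$ to a boundary point $y^\mu=x^\mu+\xi^\mu(x)$ at which the scalars take the same values,
\begin{equation}
\varphi_\A(y(x))=\phi^H_\A(x)
\label{map}
\end{equation}
For $\varphi_\A=kx_\A$ this just says $y^\A=\phi^H_\A/k$, and leaves $y^0$ free.

\para For a density $h(x)$ and $0\leq\tau\leq1$, define its push-forward
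\begin{equation}
[h]_\tau(y)=\int\mathrm{d}^dx\,h(x)\,\delta^d\big(y-x-\tau\xi(x)\big)
\label{push}
\end{equation}
We assume that the maps $x\mapsto x+\tau\xi(x)$ are diffeomorphisms. This is automatic in the two situations that we need. For a homogeneous solution with $y^0=t$, the maps are time dependent spatial translations. In the derivative expansion $\xi^\mu$ is $\Ord(\varepsilon^0)$ and slowly varying, and \eqn{push} becomes the local series
\begin{equation}
[h]_\tau=\sum_{p\geq0}\frac{(-\tau)^p}{p!}\,\partial_{\mu_1}\cdots\partial_{\mu_p}\big(\xi^{\mu_1}\cdots\xi^{\mu_p}h\big)
\label{pushseries}
\end{equation}

\para The entropy current associated with the new map is $\hat s^\mu=[s^\nu\partial_\nu y^\mu]_1$. The chain rule and \eqn{map} give
\begin{equation}
\partial_\mu\hat s^\mu=[\partial_\mu s^\mu]_1\geq0\,,\qquad [s^\mu\partial_\mu\phi^H_\A]_1=\hat s^\mu\partial_\mu\varphi_\A
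\end{equation}
Differentiating \eqn{push} gives $\partial_\tau[h]_\tau=-\partial_\mu[\xi^\mu h]_\tau$, so any density differs from its push-forward by a divergence. Applying this to the first term of \eqn{gauss}, we arrive at
\begin{equation}
\vev=-\frac{1}{4\pi}\hat s^\mu\partial_\mu\varphi_\A+\partial_\mu\hat K^\mu_\A\,,\qquad
\hat K^\mu_\A=K^\mu_\A-\frac1{4\pi}\int_0^1\mathrm{d}\tau\,\big[\xi^\mu s^\nu\partial_\nu\phi^H_\A\big]_\tau
\label{exact}
\end{equation}
Inserting this in \eqn{ward} with $\varphi_\A=kx_\A$ proves our main identity \eqn{main}. The term $\hat K^\mu_\A$ only redefines the momentum density and the stress. All net loss of momentum is carried by the entropy current, with a coefficient $k^2/4\pi$ that receives no corrections.

\subsection*{Constitutive relations}

\para The identity also shortens the fluid/gravity calculation, because it gives $\vev$ at $\Ord(\varepsilon^3)$ from the scalar solution at $\Ord(\varepsilon)$. At that order the wave equation reads $\partial_r(r^{n+2}f\partial_r\phi_\A+r^nD\varphi_\A)=0$. Its regular solution is
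\begin{equation}
\phi_\A=\varphi_\A+F_1(r)D\varphi_\A\,,\qquad F_1(r)=\int_r^\infty\mathrm{d}\tilde r\,\frac{\tilde r^n-r_0^n}{\tilde r^{n+2}f(\tilde r)}
\label{F1}
\end{equation}
and we write $F_0=F_1(r_0)$. At leading order $s^\mu=su^\mu$, so \eqn{gauss} gives $\vev=-\eta D\varphi_\A$. The $\Ord(\varepsilon^2)$ equations of motion are then
\begin{equation}
D\rho+\rho\theta=0\,,\qquad D\epsilon+W\theta=\eta Y\,,\qquad WDu^\mu+\nabla^\mu P=\rho E^\mu-\eta X^\mu
\label{euler}
\end{equation}
They imply $T\partial_\mu(su^\mu)=\eta Y$, which identifies the terms containing $Y$ with frictional heating.

\para For arbitrary sources, $\xi^\mu=F_0u^\mu$ solves \eqn{map} up to a local error of $\Ord(\varepsilon^3)$. The error is differentiated in \eqn{gauss}, so \eqn{exact} holds for this map up to $\Ord(\varepsilon^5)$. Since $\xi^\mu$ is parallel to $su^\mu$, the series \eqn{pushseries} gives
\begin{equation}
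\hat s^\mu=s^\mu-\frac{\eta F_0Y}{T}u^\mu+\Ord(\varepsilon^4)\,,\qquad \hat K^\mu_\A=K^\mu_\A-\eta F_0u^\mu D\varphi_\A+\Ord(\varepsilon^3)
\label{hats}
\end{equation}
The metric \eqn{brane} has $\sqrt{-g}=r^n$, $g^{r\mu}=u^\mu$ and $g^{\mu\nu}=P^{\mu\nu}/r^2$. At $\Ord(\varepsilon)$ we therefore have
\begin{equation}
{\cal J}^\mu_\A=r^{n-2}\partial^\mu\varphi_\A+\big(r^{n-2}+r^nF_1'\big)u^\mu D\varphi_\A
\end{equation}
and $C^\mu_\A$ has no finite part. Using $F_0=-\int_{r_0}^\infty F_1'\,\mathrm{d}r$ we find
\begin{equation}
\hat K^\mu_\A=-c\,\partial^\mu\varphi_\A-m\,u^\mu D\varphi_\A+\Ord(\varepsilon^3)\,,\qquad
m=\int_{r_0}^\infty\mathrm{d}r\Big[\frac{r^{2n}-r_0^{2n}}{r^{n+2}f}-r^{n-2}\Big]
\label{mdef}
\end{equation}

\para It remains to compute $T^{\mu\nu}$, $J^\mu$ and $s^\mu$ at $\Ord(\varepsilon^2)$. This is done in Appendix~\ref{app:bulk}, with no terms neglected. Up to corrections of $\Ord(\varepsilon^4)$ the results are
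\begin{align}
T^{\mu\nu}&=\epsilon u^\mu u^\nu+PP^{\mu\nu}-2\eta\sigma^{\mu\nu}-c\,\Phi^{\mu\nu}\label{stress}\\
J^\mu&=\rho u^\mu+j^\mu\,,\qquad j^\mu=\sigma_Q\Big(V^\mu+\frac{\mu X^\mu}{4\pi T}\Big)-\frac{\rho c}{W}X^\mu\label{current}\\
\hat s^\mu&=su^\mu-\frac{\mu j^\mu+cX^\mu}{T}+\frac{1}{2T}\Big[c\,\Phi+\Big(c-m+\frac{\eta}{\pi T}\Big)Y\Big]u^\mu\label{entropyconstit}
\end{align}
The expectation value of the scalar operator is then
\begin{equation}
\vev=-\frac1{4\pi}\hat s^\mu\partial_\mu\varphi_\A-\partial_\mu\big(c\,\partial^\mu\varphi_\A+m\,u^\mu D\varphi_\A\big)+\Ord(\varepsilon^5)
\label{vevconstit}
\end{equation}
These relations close the equations \eqn{ward} through $\Ord(\varepsilon^4)$. In $d=4$ and $d=3$, \eqn{stress} and \eqn{current} agree with \cite{blake,maghydro}. In Appendix~\ref{app:checks} we show that \eqn{vevconstit} reduces to the expressions in those papers when $Y$ and $\partial\partial\varphi_\A$ are discarded. We also confirm the new cubic term there by a second method.

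\subsection*{The coefficient $\lambda$}

\para The coefficient in \eqn{blakeward} is $\lambda=m/r_0^{n-1}$. We rescale $r=r_0x$ in \eqn{mdef} and set $p(x)=x^{2n}-(1+Q^2)x^{n-1}+Q^2$. Partial fractions give
\begin{equation}
\lambda=(1+Q^2)\int_1^\infty\mathrm{d}x\,\frac{x^{n-2}(x^{n-1}-1)}{p(x)}
=-(1+Q^2)\sum_{x_j\neq1}\frac{x_j^{n-2}(x_j^{n-1}-1)}{p'(x_j)}\ln(1-x_j)
\label{lambda}
\end{equation}
where the sum runs over the roots of $p$.\footnote{The roots are simple when $Q\neq0$ and $T>0$. At a multiple root both $x^{n+1}$ and $x^{n-1}$ would be positive, so $|x|$ would also be a multiple root. But $p$ has at most two positive roots counted with multiplicity, and one of them is the simple root $x=1$. The case $Q=0$ follows by continuity.} In $d=4$ this is
\begin{equation}
\lambda=\frac{1+Q^2}{2\sqrt{1+4Q^2}}\,\ln\frac{3+\sqrt{1+4Q^2}}{3-\sqrt{1+4Q^2}}=\frac{\ln2}{2}+\frac{3-\ln4}{4}Q^2+\dots
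\end{equation}
The two terms displayed are the ones obtained in \cite{blake}. The closed form shows that $\lambda$ diverges logarithmically at extremality, $Q^2\to2$. The same logarithm is familiar from the second order transport coefficients of the charged plasma \cite{erdmenger,chargedhydro}, as one would expect since the tensor mode of the metric obeys the massless wave equation.

\section{Momentum relaxation in the boundary theory}
\label{sec:relax}

\para We now specialise to $n$ scalars with $\varphi_\A=kx_\A$. We begin with small perturbations of equilibrium and then turn to flows of finite amplitude.

\subsection*{Linear response to all orders}

\para The equilibrium state is given exactly by \eqn{brane} at rest, with $f$ replaced by $f-k^2/(2(n-1)r^2)$ \cite{andradewithers}.\footnote{In even $d$ the mass parameter of this solution may differ from $\epsilon/n$ by a scheme dependent function of $k$. Constants of this kind drop out of everything below.} We call its horizon radius $r_h$. In this subsection $T$, $\mu$, $s$ and $P=sT+\mu\rho-\epsilon$ refer to the exact solution. The horizon condition gives, at fixed $k$,
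\begin{equation}
d\epsilon=Tds+\mu d\rho\,,\qquad P=b+\frac{k^2r_h^{n-1}}{n-1}+\text{const}
\label{firstlaw}
\end{equation}

\para We linearise in $\delta b$, $\delta\rho$, $u^i$ and $\F_{\mu\nu}$. Order by order, the equations \eqn{ward} let us remove all time derivatives of $\delta b$, $\delta\rho$ and $u^i$ from a local expression. What remains are spatial derivatives of these fields, which are free initial data, together with the external field. All expressions are covariant under the group $O(n)$ that rotates the coordinates and the scalars together.

\para We first relate the entropy current to the heat current $Q^i=T^{0i}-\mu J^i$. Consider
\begin{equation}
{\cal R}^\mu=\delta T^{0\mu}-\mu\,\delta J^\mu-T\,\delta s^\mu
\end{equation}
Energy and charge are conserved at linear order. So is entropy: the linearised Raychaudhuri equation for the expansion $\vartheta\propto\partial_\mu s^\mu$ of the horizon is $\partial_t\vartheta=2\pi T\vartheta$, and since $\partial_t$ raises the order in $\varepsilon$, this forces $\vartheta=0$ at every order. Thus $\partial_\mu{\cal R}^\mu=0$.

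\para By symmetry, the only terms in ${\cal R}^0$ with no spatial derivative are multiples of $\delta b$ and $\delta\rho$. Their coefficients can be read off from uniform changes of the equilibrium state, and they vanish by the first law \eqn{firstlaw}. Hence ${\cal R}^0=\partial_iM^i$ with $M^i$ local.

\para It follows that ${\cal R}^i+\partial_tM^i$ is a local vector with zero divergence. Its most general form is
\begin{equation}
\alpha_1u^i+\alpha_2\partial^i\partial_ju^j+\alpha_3\partial^i\delta b+\alpha_4\partial^i\delta\rho+\alpha_5E^i+\alpha_6\partial^i\partial_jE^j+\alpha_7\partial_j\F^{ji}
\end{equation}
where each $\alpha$ is a series in $\partial_j\partial^j$, and the last three may also contain $\partial_t$. The divergence must vanish for arbitrary data. This requires $\alpha_3=\alpha_4=0$, $\alpha_1=-\alpha_2\partial_j\partial^j$ and $\alpha_5=-\alpha_6\partial_j\partial^j$. Therefore
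\begin{gather}
Ts^i=Q^i+\partial_tM^i-\partial_jM^{ij}\label{sQ}\\
M^{ij}=\alpha_2(\partial^iu^j-\partial^ju^i)+\alpha_6(\partial^iE^j-\partial^jE^i)+\alpha_7\F^{ji}\nonumber
\end{gather}

\para Next we write $\phi^H_i=kx_i+\delta\phi^H_i$, so that $s^\mu\partial_\mu\phi^H_i=ks^i+s\,\partial_t\delta\phi^H_i$ at linear order. Combining \eqn{ward}, \eqn{gauss} and \eqn{sQ} gives
\begin{gather}
\partial_tT^{0i}+\partial_j\Big(T^{ji}-kK^j_i-\frac{k^2}{4\pi T}M^{ij}\Big)=\rho E^i-\frac{k^2}{4\pi T}Q^i-\partial_t\Pi^i\label{almost}\\
\Pi^i=\frac{ks}{4\pi}\delta\phi^H_i-kK^0_i+\frac{k^2}{4\pi T}M^i\nonumber
\end{gather}

\para Finally we evaluate the bracket in \eqn{almost} in equilibrium. There $T^{ji}=(b+\text{const})\delta^{ji}$ and ${\cal J}^j_i=kr^{n-2}\delta^j_i$. The finite part of $C^j_i$ does not depend on the state, because $C^j_i$ grows only as $\Lambda^{d-2}$ while $b$ and $\rho$ enter the induced metric at relative order $\Lambda^{-d}$ or smaller. So $-kK^j_i=(k^2r_h^{n-1}/(n-1)+\text{const})\delta^j_i$. By \eqn{firstlaw}, the bracket equals $P\delta^{ij}$ up to a constant. We have shown that, to all orders,
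\begin{equation}
\partial_tT^{0i}+\partial_iP=\rho E^i-\frac{k^2}{4\pi T}Q^i-\partial_t\Pi^i-\partial_j\tau^{ij}
\label{allorders}
\end{equation}
Here $\Pi^i$ is local, and $\tau^{ij}$ is a local stress built from $\partial_ju_l$, $\partial_jE_l$, $\F_{jl}$, $\partial_j\partial_l\delta b$, $\partial_j\partial_l\delta\rho$ and their derivatives.

\para The conjecture of \cite{blake} concerns flows with no external field in which $u^x$, $\partial_x\mu$ and $\partial_xT$ are independent of position. For these flows $\tau^{ij}=0$. The currents are uniform, so $\delta b$ and $\delta\rho$ do not change in time and $\partial_t\Pi^x$ is a multiple of $\partial_tu^x$. Equation \eqn{blakeward} therefore keeps its form at every order, with $\lambda$ promoted to a power series in $k^2$. This proves the conjecture.

\para At leading order $M^i$ does not contribute to $\Pi^i$, since \eqn{entropyconstit} has no term in $\theta u^\mu$. Then \eqn{hats} and \eqn{mdef} give $\Pi^i=mk^2u^i$, in agreement with \eqn{blakeward}. For steady uniform flows, \eqn{allorders} reproduces the exact DC results $\alpha=4\pi\rho/k^2$ and $\bar\kappa=4\pi sT/k^2$ of \cite{thermo}, which were not used in the proof.

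\subsection*{A sum rule for electric pulses}

\para Take a homogeneous solution at any $k$, driven by an electric field $E(t)$ along $x$ of any strength and duration. Suppose that it has a smooth horizon and approaches equilibrium as $t\to\pm\infty$. With $y^0=t$, the identity \eqn{main} reads
\begin{equation}
\partial_t\big(T^{0x}-k\hat K^0_x\big)=J^0E-\frac{k^2}{4\pi}\hat s^x
\end{equation}
The charge density $J^0$ is constant, and $T^{0x}$ and $\hat K^0_x$ vanish in equilibrium. Integrating over time gives
\begin{equation}
\int\mathrm{d}t\,\hat s^x=\frac{4\pi J^0}{k^2}\int\mathrm{d}t\,E
\label{sumrule}
\end{equation}
At strong fields the instantaneous heat current is known to depart from linear response \cite{withers}. Nevertheless, the total entropy transported by the pulse is given exactly by the DC thermoelectric conductivity, however much the system heats up.

\subsection*{Relaxation at finite velocity}

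\para Our last application is the free decay of a homogeneous flow with velocity $v=\tanh\psi$ along $x$. We write $u^\mu=(\gamma,z)$ with $\gamma=\cosh\psi$ and $z=\sinh\psi$, and let $e^\mu=(z,\gamma)$. Then
\begin{gather}
Y=k^2z^2\,,\qquad \Phi=k^2(n+z^2)\,,\qquad X^\mu=k^2\gamma z\,e^\mu\,,\qquad \theta=z\dot\psi\,,\qquad Du^\mu=\gamma\dot\psi\,e^\mu\nonumber\\
\sigma^{\mu\nu}=z\dot\psi\big(e^\mu e^\nu-\tfrac1nP^{\mu\nu}\big)\,,\qquad \Phi^{\mu\nu}=k^2z^2\big(e^\mu e^\nu-\tfrac1nP^{\mu\nu}\big)
\end{gather}
With $\Gamma_0=\eta k^2/W$, and recalling that $Q\propto\rho/s$, the leading equations \eqn{euler} give
\begin{equation}
\dot\psi=-\Gamma_0z\,\frac{n+v^2}{n-v^2}\,,\qquad \frac{\dot b}{W}=\frac{2\Gamma_0\gamma v^2}{n-v^2}\,,\qquad \frac{\dot Q}{Q}=-\frac{k^2z^2}{4\pi T\gamma}
\label{leading}
\end{equation}
At the next order the pressure along $e^\mu$ is $b-\Delta$, and $j^\mu=je^\mu$. From \eqn{stress} and \eqn{current},
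\begin{equation}
\Delta=\frac{n-1}{n}\big(2\eta z\dot\psi+ck^2z^2\big)\,,\qquad j=k^2\gamma z\Big[\frac{\mu\sigma_Q(1+\chi v^2)}{4\pi T}-\frac{\rho c}{W}\Big]
\end{equation}
where
\begin{equation}
\chi=\frac{\mathrm{d}\ln(\mu/T)}{\mathrm{d}\ln Q}=\frac{n+1+(n-1)Q^2}{n+1-(n-1)Q^2}
\end{equation}

\para To obtain a rate that does not depend on the fluid frame, we parametrise the state by the boosted brane \eqn{brane} with the same values of $T^{00}$, $T^{0x}$ and $J^0$. The Landau variables exceed the parameters of this brane by amounts that satisfy
\begin{equation}
n\gamma\,\delta b+Wz\,\delta\psi=0\,,\qquad z(\delta b-\Delta)+W\gamma\,\delta\psi=0\,,\qquad \gamma\,\delta\rho+\rho z\,\delta\psi+zj=0
\end{equation}
These give $\delta\psi=nv\Delta/(W(n-v^2))$. Together with $T\delta s=n\,\delta b-\mu\,\delta\rho$, they also give $\delta(sz)=s\,\delta\psi/\gamma+\mu jvz/T$. In the new variables $T^{0x}=W\gamma z$, and \eqn{entropyconstit} becomes
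\begin{equation}
\hat s^x=sz+\frac{s\,\delta\psi}{\gamma}-\frac{\mu j}{\gamma T}+\frac{k^2z}{T}\Big[\frac{(n-2)c}{2}+\Big(\frac{\eta}{2\pi T}-\frac m2\Big)z^2\Big]
\end{equation}

\para The Ward identity is $\partial_t(T^{0x}+k^2m\gamma z)=-k^2\hat s^x/4\pi$. We evaluate $\partial_t(m\gamma z)$ using \eqn{leading} and the scaling $m\propto b^{(n-1)/d}$ at fixed $Q$. The relaxation rate is
\begin{equation}
\Gamma\equiv-\frac{\partial_tT^{0x}}{T^{0x}}=\frac{sk^2}{4\pi W\gamma}\Big[1+k^2G(v)+\Ord(k^4)\Big]
\label{rate}
\end{equation}
where, with $m_Q=Q\,\partial m/\partial Q$ at fixed $b$,
\begin{align}
G(v)={}&\frac{1}{sT}\Big[\frac{(n-2)c}{2}+\frac{\mu\rho c}{W}-\frac{\mu^2\sigma_Q(1+\chi v^2)}{4\pi T}+\Big(\frac{\eta}{2\pi T}-\frac m2-m_Q\Big)\gamma^2v^2\Big]\nonumber\\
&-\frac{m\gamma^2}{W}\,\frac{n-(n-3)v^2+v^4}{n-v^2}+\frac{(n-1)v^2}{W(n-v^2)}\Big[c-\frac{2\eta^2}{W}\,\frac{n+v^2}{n-v^2}\Big]
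\end{align}
At $v=0$ this is the Drude rate of \cite{blake,maghydro}. To compare, note that the entropy and enthalpy densities in those papers include their $\Ord(k^2)$ corrections, and equal $s+nck^2/2T$ and $W+ck^2$ in our notation.

\para As an example, the neutral fluid in $d=4$ has $\Gamma=k^2(1+k^2G+\dots)/(4\pi T\gamma)$ with
\begin{equation}
G(v)=\frac{1}{4\pi^2T^2}\Big[\frac14+\frac{\gamma^2v^2}{2}-\frac{\gamma^2\ln2}{4}\,\frac{6+3v^2+v^4}{3-v^2}-\frac{2v^4}{(3-v^2)^2}\Big]
\end{equation}
The correction grows as $\gamma^2$ when $v\to1$. The expansion parameter is thus $\gamma k/T$, the gradient of the sources measured in the rest frame of the fluid.

\section{Discussion}
\label{sec:discussion}

\para The role of the heat current in these models has a simple origin. The force on the fluid is the flux of the scalar shift current through the boundary. Gauss's law moves this flux to the horizon, and because the horizon is null, the flux there is the area current contracted with $\partial_\mu\phi_\A$. Close to equilibrium, the area current is the heat current divided by $T$, up to total derivatives. Only this last step uses linear response, so it is the entropy current that survives in the nonlinear theory.

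\para Our results have two limitations. The exact identity assumes a smooth horizon, and so does not cover evolutions in which new generators join it. The statements made to all orders concern formal series, and we have not addressed their convergence.

\para The argument leading to \eqn{gauss} uses little beyond the shift symmetry. If the scalar kinetic term is multiplied by a function of other fields, the first term of \eqn{gauss} is multiplied by the horizon value of that function. It would be interesting to know what replaces the area current in higher derivative gravity. The relations \eqn{stress}--\eqn{vevconstit} could also be used to study nonlinear flow through inhomogeneous lattices, where frictional heating and viscosity compete.

\appendix

\section{Solving the bulk equations at $\Ord(\varepsilon^2)$}
\label{app:bulk}

\para In our gauge the corrected fields are
\begin{align}
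ds^2&=-2e^\beta u_\mu dx^\mu dr+\big[-e^{2\beta}Uu_\mu u_\nu-2r^2w_\mu u_\nu+r^2(P_{\mu\nu}+\alpha_{\mu\nu})\big]dx^\mu dx^\nu\nonumber\\
A&=\Big[\frac{\rho\,u_\mu}{(n-1)r^{n-1}}+a_\mu+A^{\rm ext}_\mu\Big]dx^\mu
\end{align}
The functions $\beta$, $U/r^2-f$, $w_\mu$, $\alpha_{\mu\nu}$ and $a_\mu$ are $\Ord(\varepsilon^2)$ and vanish at infinity. Both $w_\mu$ and the traceless tensor $\alpha_{\mu\nu}$ are orthogonal to $u^\mu$. We work at a point $x^\mu=0$ where $u^\mu=(1,0,\dots,0)$. The equations there are linear in the corrections and in the $\Ord(\varepsilon^2)$ structures, so they split into representations of $O(n)$. None of them is an antisymmetric tensor, and so the vorticity and the magnetic field do not enter.

\para The boundary currents are easy to read off. At zeroth order the bulk field strength $F^{\mu\nu}$ vanishes. Maxwell's equations then imply that $J^\mu=\sqrt{-g}F^{\mu r}$ is independent of $r$ through $\Ord(\varepsilon^2)$.

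\para For the stress tensor, we will see that the only terms in $\beta$, $U/r^2-f$, $w_i$ and $\alpha_{ij}$ that decay more slowly than $r^{-d}$ are $r^{-1}$ and $r^{-2}$. Since $d\geq3$ and $f=1+\Ord(r^{-d})$, these terms have no finite contribution to the Brown--York tensor. The same is true of the explicit derivative terms and of the scalar counterterm. The correction to $T^{\mu\nu}$ therefore comes from the coefficients of $r^{-d}$ alone. The Landau frame removes these coefficients in the scalar and vector sectors, and the correction to $T_{ij}$ is $d$ times the coefficient in $\alpha_{ij}$.

\subsection*{Scalar modes}

\para Take $u_i=\theta x_i/n$. To first order in $\theta$, the coordinates $t-\theta x^ix^i/2n$ and $\tilde x^i=x^ie^{-\theta t/n}$ bring the metric to the warped form
\begin{equation}
ds^2=2e^\beta dt\,dr-e^{2\beta}Udt^2+R^2d\tilde x^id\tilde x^i\,,\qquad R=re^{\theta t/n}
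\end{equation}
where we keep the name $t$ for the new time. Gauss's law makes the charge per unit $\tilde x$ volume a constant, equal to the value $\rho_0$ of $\rho$ at the origin. We define a mass function by
\begin{equation}
(\partial R)^2=R^2-\frac{{\cal M}}{R^{n-1}}+\frac{\rho_0^2}{2n(n-1)R^{2n-2}}
\end{equation}
With $a\in\{t,r\}$ and all contractions taken in the $(t,r)$ plane, the Einstein equations in that plane are
\begin{gather}
\partial_a{\cal M}=\frac{R^n}{n}\Big[(\partial\phi_\A\cdot\partial R)\,\partial_a\phi_\A-\frac12(\partial\phi_\A)^2\partial_aR+\frac{\Phi}{2r^2}\partial_aR\Big]\label{mass}\\
\beta'=\frac{r}{2n}\phi'_\A\phi'_\A\nonumber
\end{gather}
The remaining scalar equation follows from the Bianchi identity.

\para We now insert \eqn{F1}. At lowest order ${\cal M}=b\,e^{d\theta t/n}$, and the $t$ component of \eqn{mass} reproduces the energy equation in \eqn{euler}. The other two equations integrate, at $t=0$, to
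\begin{align}
\beta&=-\frac{Y}{2n}\int_r^\infty\mathrm{d}\tilde r\,\tilde rF_1'^2\nonumber\\
2n({\cal M}-b)&=\frac{(\Phi+Y)\,r^{n-1}}{n-1}-Y\int_r^\infty\mathrm{d}\tilde r\,\big(\tilde r^{n+2}fF_1'^2-\tilde r^{n-2}\big)
\label{scalarsol}
\end{align}
and $U=(\partial R)^2-2r\theta/n$. The integration constant in ${\cal M}$ has been fixed by the Landau frame. The function $\beta=-Y/(4nr^2)+\Ord(r^{-d-1})$ has no $r^{-d}$ term. Writing $(r^n-\eta)^2=(r^{2n}-\eta^2)-2\eta(r^n-\eta)$, we find at the horizon
\begin{equation}
2n\big({\cal M}(r_0)-b\big)=c\,\Phi+(c-m+2\eta F_0)Y
\label{masshorizon}
\end{equation}

\para The surface $R=R_H(t)$ is null when $(\partial R)^2=2\dot R_H$, to this order. The right hand side is needed only at leading order, where $T\partial_\mu(su^\mu)=\eta Y$ gives $\dot R_H=r_0Y/(4\pi Tn)$. Hence
\begin{equation}
4\pi T(r_H-r_0)=\frac{{\cal M}(r_0)-b}{r_0^{n-1}}+\frac{r_0Y}{2\pi Tn}
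\end{equation}
The definition \eqn{sdef} gives $s^t=4\pi r_H^n$, and so
\begin{equation}
T(s^t-s)=\frac12c\,\Phi+\Big[\frac{c-m}{2}+\eta F_0+\frac{\eta}{2\pi T}\Big]Y
\end{equation}
The term containing $F_0$ is removed by \eqn{hats}. What is left is the component of \eqn{entropyconstit} along $u^\mu$.

\subsection*{Vector modes}

\para For $u_i=t\,Du_i$ the metric has the Kaluza--Klein form $2dt\,dr-r^2fdt^2+r^2(dx^i+B^i)^2$, with $B^i=[w_i+(f-1)u_i]dt-u_i\,dr/r^2$. The $ri$ Einstein equation, which does not involve gradients of $b$ or $\rho$, is
\begin{equation}
\big[r^{n+2}(\partial_rB^i_t-\partial_tB^i_r)+\rho A_i\big]'=r^n\phi'_\A\partial_i\varphi_\A
\end{equation}
The terms with undifferentiated $u_i$ cancel. We set $w_i=Du_i/r+\hat w_i$ and $Z_i=\partial_i\rho+n\rho Du_i$. This equation and the relation $j_i=\sqrt{-g}F^{ir}$ then become
\begin{align}
(r^{n+2}\hat w_i')'+\rho a_i'&=r^nF_1'X_i\label{einsteinvec}\\
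r^nfa_i'+\rho\hat w_i&=-j_i+r^{n-2}E_i-\frac{Z_i}{(n-1)r}\label{maxwellvec}
\end{align}
In the Landau frame, \eqn{einsteinvec} implies $r^{n+2}\hat w_i'=-X_ir^{n-1}/(n-1)+\Ord(1/r)$ at large $r$.

\para We need only $j_i$ and $\hat w_i(r_0)$, and these can be found without solving the equations. The function $r^{n+2}f'$ equals $sT$ at the horizon and has derivative $\rho^2/r^n$. Together with \eqn{einsteinvec} and \eqn{maxwellvec}, this gives
\begin{equation}
\big[r^{n+2}(f\hat w_i'-f'\hat w_i)\big]'=-\Big(r^{n-2}-\frac{\eta}{r^2}\Big)X_i+\frac{\rho j_i}{r^n}-\frac{\rho E_i}{r^2}+\frac{\rho Z_i}{(n-1)r^{n+1}}
\end{equation}
When we integrate from $r_0$ to infinity the divergent terms on the two sides cancel, leaving
\begin{equation}
sT\hat w_i(r_0)=ncX_i+\mu j_i-\frac{\rho E_i}{r_0}+\frac{\mu Z_i}{nr_0}
\label{wronskian}
\end{equation}

\para Since $g^{ir}=-w_i$, the entropy flux \eqn{sdef} is
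\begin{equation}
s^i=-s\Big(\hat w_i(r_0)+\frac{\zeta_i}{r_0}\Big)\,,\qquad \zeta_i=Du_i+\partial_i\ln r_0
\label{sflux}
\end{equation}
The first law and \eqn{euler} give $sT\zeta_i+\mu Z_i/n=WDu_i+\partial_iP=\rho E_i-\eta X_i$. Using also $\eta/r_0=(n-1)c$, equation \eqn{wronskian} reduces to
\begin{equation}
Ts^i=-\mu j_i-cX_i
\label{vec1}
\end{equation}
This is the transverse part of \eqn{entropyconstit}.

\para A second relation comes from regularity. Evaluating \eqn{maxwellvec} at $r_0$ and using \eqn{sflux} gives
\begin{equation}
j_i=\frac{\rho}{s}s^i+r_0^{n-2}\big(E_i-\partial_i\mu-\mu Du_i\big)
=\frac{\rho}{s}s^i+r_0^{n-2}\frac{sT}{W}\Big(V_i+\frac{\mu X_i}{4\pi T}\Big)
\label{vec2}
\end{equation}
where in the last step we eliminated $Du_i$ with \eqn{euler}. Solving \eqn{vec1} and \eqn{vec2} for $j_i$ yields \eqn{current}.

\subsection*{Tensor modes}

\para For $u_i=\sigma_{ij}x^j$ we again pass to comoving coordinates. The spatial metric becomes $r^2(\delta_{ij}+h_{ij})$ with $h_{ij}=\alpha_{ij}+2t\sigma_{ij}$, and the Einstein equation is $\Box h_{ij}=-\Phi_{ij}/r^2$, with $\Box$ the scalar wave operator. Explicitly,
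\begin{equation}
(r^{n+2}f\alpha_{ij}')'=-2nr^{n-1}\sigma_{ij}-r^{n-2}\Phi_{ij}
\end{equation}
The solution that is regular at the horizon satisfies
\begin{equation}
r^{n+2}f\alpha_{ij}'=-2(r^n-\eta)\sigma_{ij}-\Big(\frac{r^{n-1}}{n-1}-c\Big)\Phi_{ij}
\end{equation}
The coefficient of $r^{-d}$ in $\alpha_{ij}$ is $-(2\eta\sigma_{ij}+c\,\Phi_{ij})/d$, which gives \eqn{stress}.

\section{Checks of the scalar expectation value}
\label{app:checks}

\subsection*{Comparison with earlier results}

\para Both $c$ and $m$ have scaling dimension $n-1$. By \eqn{euler}, $Dc=-(n-1)c\,\theta/n+(\eta Y/n)\,\partial_bc$, and likewise for $m$, where $\partial_b$ is taken at fixed $\rho$. Expanding the divergence in \eqn{vevconstit} and using \eqn{sflux}, we get
\begin{align}
\vev={}&-\eta D\varphi_\A-m\,{\cal S}^+_\A+r_0^{n-1}{\cal S}^-_\A-\frac{c\,\Phi}{8\pi T}D\varphi_\A+\eta\,\hat w^\mu(r_0)\partial_\mu\varphi_\A\nonumber\\
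&-c\,\partial^2\varphi_\A-m\,u^\mu u^\nu\partial_\mu\partial_\nu\varphi_\A+\kappa\,YD\varphi_\A
\label{expanded}
\end{align}
Here ${\cal S}^\pm_\A=Du^\mu\partial_\mu\varphi_\A\pm\theta D\varphi_\A/n$. The remaining quantities, the first of which follows from \eqn{maxwellvec} and \eqn{wronskian}, are
\begin{align}
W\hat w^\mu(r_0)&=ncX^\mu-\frac{\mu Z^\mu}{n(n-1)r_0}-\frac{(n-2)\rho E^\mu}{(n-1)r_0}\\
\kappa&=\frac{\eta}{n}\partial_b(c-m)-\frac{c-m}{8\pi T}-\frac{\eta}{8\pi^2T^2}
\end{align}
The first line of \eqn{expanded} matches term by term the expectation value in \cite{blake} (for $n=3$ and $E_\mu=0$) and in \cite{maghydro} (for $n=2$). The second line is absent from those papers. For the neutral fluid in $d=4$, the new cubic coefficient is $\kappa=-(5+\ln2)r_0/48$.

\subsection*{A second derivation of the cubic term}

\para We can test $\kappa$ without using \eqn{gauss}. Take a uniform fluid at rest and a single source with constant $\dot\varphi$. Equations \eqn{hats} and \eqn{vevconstit} predict
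\begin{equation}
-\langle O\rangle/\dot\varphi=r_H^n-\dot\eta F_0+\dot m-\dot c
\label{check1}
\end{equation}
On the other hand, contracting \eqn{mass} with the null generator of the horizon gives the exact relation $n\dot{\cal M}_H=r_H^ne^{-\beta}(\dot\phi^H)^2$. We use \eqn{masshorizon} on the left and $\phi^H=\varphi+F_0\dot\varphi$ on the right. Energy conservation, $\dot\epsilon=-\langle O\rangle\dot\varphi$, then gives
\begin{equation}
-\langle O\rangle/\dot\varphi=r_H^n-\dot\eta F_0+\tfrac12(\dot m-\dot c)+\eta\dot F_0-\eta\beta(r_0)
\label{check2}
\end{equation}
With $\dot b=\eta\dot\varphi^2/n$ and $\beta$ from \eqn{scalarsol}, the expressions \eqn{check1} and \eqn{check2} agree precisely when
\begin{equation}
\partial_b(m-c)=2\eta\,\partial_bF_0+\int_{r_0}^\infty\mathrm{d}r\,rF_1'^2
\end{equation}
This identity does hold. It follows from differentiating
\begin{equation}
m-c-2\eta F_0=\mathrm{f.p.}\int_{r_0}^\Lambda\mathrm{d}r\,\frac{(r^n-\eta)^2}{r^{n+2}f}
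\end{equation}
with respect to $b$, using $\partial_bf=-r^{-n-1}$ and the vanishing of the integrand at $r_0$.

\end{document}
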